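\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\tfrac12}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{A note on the argument of zeta and $L$-functions\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26, 11M41, 30C80}
\keywords{Riemann zeta-function, $L$-functions, maximum principle, Jack's lemma}

\begin{abstract}
Carneiro, Chandee and Milinovich showed that the Riemann hypothesis implies
$|S(t)|\le(\frac14+o(1))\log t/\log\log t$, where $\pi S(t)=\arg\zeta(\frac12+it)$.
We deduce this bound from the maximum principle and two textbook inequalities for
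$\zeta'/\zeta$. The proof uses no explicit formula, no extremal functions and no Fourier
analysis. The same argument gives their bound for general $L$-functions, self-dual or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta(s)$ be the Riemann zeta-function. When $t>0$ is not the ordinate of a zero, put
\begin{equation}\label{defS}
S(t)=\frac1\pi\arg\zeta(\hh+it)
=-\frac1\pi\int_{1/2}^{\infty}\im\frac{\zeta'}{\zeta}(\sigma+it)\,\d\sigma .
\end{equation}
At an ordinate, $S(t)$ is the mean of its two one-sided limits. This function is the
fluctuating part of the Riemann--von Mangoldt formula for the number of zeros up to height $t$.

\smallskip

Littlewood \cite{L} showed that the Riemann hypothesis implies $S(t)\ll\log t/\log\log t$.
Goldston and Gonek \cite{GG} obtained this bound with the constant $\frac12+o(1)$, and
Carneiro, Chandee and Milinovich \cite{CCM1,CCM2} halved that constant.

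\begin{theorem}\label{thm1}
If the Riemann hypothesis holds then, for all large $t$,
\[
|S(t)|\le\frac14\,\frac{\log t}{\log\log t}
+O\!\left(\frac{\log t\,\log\log\log t}{(\log\log t)^2}\right).
\]
\end{theorem}

Every earlier proof of Theorem \ref{thm1} that we know of inserts extremal majorants and
minorants of exponential type into the Guinand--Weil explicit formula. The two proofs in
\cite{CCM1} take these functions from \cite{CLV} and \cite{CL}. The shortest proof, that of
\cite{CCM2}, uses the Beurling--Selberg functions of the interval $[-t,t]$, along with the
Riemann--von Mangoldt formula and the symmetry of the zeros about the real axis. A fourth proof,
by Carneiro, Chirre and Milinovich \cite{CChM}, removes the factor $\log\log\log t$. For
recent work with the same tools, see \cite{CM} and \cite{H}.

\smallskip

The proof given here uses none of this machinery. It needs only two facts about $\zeta(s)$:
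\[
-\re\frac{\zeta'}{\zeta}(s)\le\frac12\log|s|+O(1)\quad(\re s\ge\hh,\ \im s\ge 2)
\qquad\text{and}\qquad
\frac{\zeta'}{\zeta}(s)\ll\frac1{\re s-1}\quad(\re s>1).
\]
The first follows at once from the Riemann hypothesis and the Hadamard product, and the second
from the Euler product. The rest is the maximum principle. Roughly speaking, we show that
$\zeta(s)^{1/c}$ cannot leave the disk with center $1$ and radius $1$ when $c$ is a little
larger than $\log t/(2\log\log t)$. Every point of that disk has argument between $-\pi/2$ and
$\pi/2$, so $|S(t)|$ is at most about $c/2$. The complete proof occupies Sections \ref{disk}
and \ref{proof}.

\smallskip

Both ideas behind the proof have classical sources. Large disks reaching from the half-plane of
absolute convergence toward the critical line appear in Littlewood's proof that the Riemann
hypothesis implies the Lindel\"of hypothesis \cite[Theorem 14.2]{T}. Where that proof uses the
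Borel--Carath\'eodory and three-circles theorems, we examine the first point at which a function
reaches the unit circle. This device is known as Jack's lemma, or the Clunie--Jack lemma
\cite{J}, and it is standard in the theory of starlike functions \cite{MM}. We have not seen it
applied to $S(t)$.

\smallskip

In Section \ref{Lfunctions} we prove the extension of Theorem \ref{thm1} to $L$-functions given
in \cite{CCM2}, with the same uniformity. There, $L$-functions that are not self-dual require a
second and harder argument; here no distinction arises. Section \ref{modulus} is a supplement.
It shows that one further classical estimate yields the sharper error term of \cite{CChM} and,
at the same time, the bound of Chandee and Soundararajan \cite{CS} for $|\zeta(\frac12+it)|$.
Implied constants are absolute unless we indicate otherwise.

\section{Analytic functions in a disk}\label{disk}

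A function is called analytic on a closed disk if it is analytic in a neighborhood of that disk.

\begin{lemma}\label{lem2}
Let $0<r<1$ and let $N$ be a positive integer. Suppose that $g$ is analytic on $|z|\le1$ and that
\[
|g(z)|\le\frac{r^N}{2}\quad\text{for }|z|\le r,
\qquad\qquad
\re\{zg'(z)\}<\frac N2\quad\text{for }|z|\le1 .
\]
Then $|1-e^{g(z)}|<1$ and $|\im g(z)|<\pi/2$ for $|z|\le1$.
\end{lemma}

\begin{proof}
Put $w=1-e^{g}$. Since $|1-e^u|\le2|u|$ for $|u|\le1$, we have $|w|\le r^N<1$ on $|z|\le r$.
Suppose that $|w|\ge1$ somewhere, and let $z_0$ be such a point of least modulus. Then
$|z_0|>r$ and $|w(z_0)|=1$. The function $h(z)=w(z)(z_0/z)^N$ satisfies $|h|\le1$ on both
boundary circles of the annulus $r\le|z|\le|z_0|$, and hence throughout the annulus. As
$|h(z_0)|=1$, the angular derivative of $\log|h|$ at $z_0$ is zero and the radial derivative is
nonnegative. In other words, $z_0h'(z_0)/h(z_0)$ is real and nonnegative, so that
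\[
k=\frac{z_0w'(z_0)}{w(z_0)}
\]
is real and at least $N$. Now $g'=w'/(w-1)$, and $u/(u-1)$ has real part $\frac12$ at every
point $u\ne1$ of the unit circle. Therefore
\[
\re\{z_0g'(z_0)\}=k\,\re\frac{w(z_0)}{w(z_0)-1}=\frac k2\ge\frac N2,
\]
a contradiction. Thus $|w|<1$ everywhere. In particular $\re e^{g}>0$, so $\im g$ never equals
$\pm\pi/2$. Since $|g(0)|<\frac12$, the second assertion follows by continuity.
\end{proof}

The limiting case of the lemma is $g(z)=\log(1-z^N)$. If the first hypothesis is replaced by the
vanishing of $g$ to order $N$ at the origin, the statement is classical. For $N=1$ it is one of
the Marx--Strohh\"acker implications (see \cite{MM}), and more general results are in
\cite{Su,HR}.

\smallskip

We now move the lemma to the disk
\[
D=D(t,R)=\big\{s:\ |s-(\hh+R+it)|\le R\big\},
\]
which lies in the half-plane $\re s\ge\frac12$ and meets the critical line only at $\frac12+it$.
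For Theorem \ref{thm1} we need only the case $b=\frac12$ of what follows.

\begin{lemma}\label{lem3}
Let $t\in\R$, let $\frac12\le b\le\frac32$, and let $R$ exceed a suitable absolute constant.
Suppose that $F$ is analytic on $D(t,R)$ and that
\begin{enumerate}
\item[(i)] $\re F(s)\le\frac12e^R+R^2$ for all $s\in D$;
\smallskip
\item[(ii)] $|F(s)|\le R^2$ for all $s\in D$ with $\re s\ge\frac12+b+\frac1R$.
\end{enumerate}
Then
\[
\left|\frac1\pi\int_{1/2}^{1/2+R}\im F(\sigma+it)\,\d\sigma\right|
\le\frac b2\,\frac{e^R}{R}+O\!\left(\frac{e^R\log R}{R^2}\right).
\]
\end{lemma}

\begin{proof}
Put
\[
f(z)=F\big(\hh+it+R(1-z)\big),\qquad A=\hh e^R+3R^2,\qquad r=1-\frac bR-\frac1{R^2}.
\]
The hypotheses give $|f(z)|\le R^2$ for $|z|\le r$, and $\re\{f(z)-f(0)\}<A$ for $|z|\le1$.
Let $N$ be the largest integer with $r^N\ge R^5e^{-R}$, so that
\begin{equation}\label{sizeN}
N=\left\lfloor\frac{R-5\log R}{\log(1/r)}\right\rfloor
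=\frac{R^2}{b}\left(1+O\Big(\frac{\log R}{R}\Big)\right),
\end{equation}
and define
\begin{equation}\label{defg}
g(z)=\frac{N}{2A}\int_0^z\frac{f(u)-f(0)}{u}\,\d u .
\end{equation}
Then $\re\{zg'(z)\}<N/2$ for $|z|\le 1$. By the maximum principle the integrand has modulus at
most $2R^2/r$ for $|u|\le r$, whence
\begin{equation}\label{smallg}
|g(z)|\le NR^2/A\ll R^4e^{-R}\qquad(|z|\le r).
\end{equation}
For large $R$ this is less than $r^N/2$. Lemma \ref{lem2} therefore shows that
$|\im g|<\pi/2$ on $|z|\le1$.

Since $f(x)=f(0)+(2A/N)\,xg'(x)$, integration by parts gives
\begin{equation}\label{parts}
\int_{1/2}^{1/2+R}F(\sigma+it)\,\d\sigma=R\int_0^1f(x)\,\d x
=Rf(0)+\frac{2AR}{N}\left\{g(1)-\int_0^1g(x)\,\d x\right\}.
\end{equation}
Using \eqref{smallg} on $[0,r]$ and $|\im g|<\pi/2$ on $[r,1]$, we find that
$\int_0^1\im g(x)\,\d x\ll1/R$. The imaginary part of \eqref{parts} thus has absolute value at most
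\[
R^3+\frac{2AR}{N}\left\{\frac\pi2+O\Big(\frac1R\Big)\right\},
\]
and the lemma follows from \eqref{sizeN}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof}

\begin{lemma}\label{lem4}
Assume the Riemann hypothesis. If $\re s\ge\frac12$, $\im s\ge2$ and $\zeta(s)\ne0$, then
\[
-\re\frac{\zeta'}{\zeta}(s)\le\frac12\log|s|+O(1).
\]
\end{lemma}

\begin{proof}
The real part of the partial fraction expansion of $\zeta'/\zeta$ \cite[Chapter 12]{D} is
\[
-\re\frac{\zeta'}{\zeta}(s)=\frac12\,\re\frac{\Gamma'}{\Gamma}\Big(\frac s2+1\Big)
-\frac{\log\pi}{2}+\re\frac1{s-1}-\sum_\rho\re\frac1{s-\rho},
\]
where $\rho$ runs over the nontrivial zeros. Each term of the sum is nonnegative, because
$\re\rho=\frac12$. Discard the sum and apply Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The asserted bound is continuous in $t$, so we may suppose that $t$ is not the ordinate of a
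zero. Take
\[
F=-\zeta'/\zeta,\qquad R=\log\log t,\qquad b=\hh .
\]
For large $t$ the disk $D(t,R)$ contains neither a zero nor the pole of $\zeta(s)$, so $F$ is
analytic on it. By Lemma \ref{lem4} we have $\re F\le\frac12\log t+O(1)=\frac12e^R+O(1)$ on
this disk. If $\re s\ge1+1/R$ then, with $\Lambda(n)$ the von Mangoldt function,
\begin{equation}\label{trivial}
|F(s)|\le\sum_{n\ge2}\frac{\Lambda(n)}{n^{1+1/R}}=-\frac{\zeta'}{\zeta}\Big(1+\frac1R\Big)\ll R .
\end{equation}
Hence both hypotheses of Lemma \ref{lem3} hold. The Dirichlet series also shows that the range
$\sigma\ge\frac12+R$ contributes $O(1)$ to \eqref{defS}. We conclude that
\[
|S(t)|\le\frac14\,\frac{e^R}{R}+O\!\left(\frac{e^R\log R}{R^2}\right),
\]
which is the theorem.
\end{proof}

To see where the constant $\frac14$ comes from, consider the model $(1-\omega x^{1/2-s})^{c}$ in
place of $\zeta(s)$, where $|\omega|=1$, $x=(\log t)^2$ and $c=\log t/\log x$. Its logarithmic
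derivative has real part $-\frac12\log t$ on the critical line and is bounded for $\re s\ge1$.
Its argument at $\frac12+it$ comes arbitrarily close to $\pm\pi c/2$ as $\omega$ varies. So the
two facts that we used about $\zeta'/\zeta$ on the disk cannot give a smaller constant.

\section{Extension to general $L$-functions}\label{Lfunctions}

We work with the class of $L$-functions of \cite[Section 4]{CCM2}. Let $m\ge1$ and
$0\le\vartheta\le1$, and suppose that for $\re s>1$ we have an absolutely convergent product
\[
L(s,\pi)=\prod_p\prod_{j=1}^m\big(1-\alpha_{j}(p)p^{-s}\big)^{-1},
\qquad|\alpha_j(p)|\le p^{\vartheta}.
\]
Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Given a conductor $q\ge1$ and parameters $\mu_j$
with $\re\mu_j>-1$, put
\[
\Lambda(s,\pi)=q^{s/2}\,L(s,\pi)\prod_{j=1}^m\Gamma_\R(s+\mu_j).
\]
We require $\Lambda(s,\pi)$ to be meromorphic of order $1$ and to satisfy
$\Lambda(s,\pi)=\kappa\,\overline{\Lambda(1-\bar s,\pi)}$ with $|\kappa|=1$. Its only poles are
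to be at $0$ and $1$, of a common order $\nu$ with $0\le\nu\le m$. The generalized Riemann
hypothesis says that all zeros of $\Lambda(s,\pi)$ have real part $\frac12$. If $t$ is not the
ordinate of one of these zeros, let
\[
S(t,\pi)=-\frac1\pi\int_{1/2}^\infty\im\frac{L'}{L}(\sigma+it,\pi)\,\d\sigma,
\]
and at an ordinate take the mean of the one-sided limits. Finally, set
\[
C(t,\pi)=q\,(|t|+1)^m\prod_{j=1}^m(|\mu_j|+3),\qquad C(\pi)=C(0,\pi).
\]
The next result is \cite[Theorem 5]{CCM2}.

\begin{theorem}\label{thm5}
If the generalized Riemann hypothesis holds for $\Lambda(s,\pi)$ then, for every real $t$,
\begin{equation}\label{SL}
|S(t,\pi)|\le\Big(\frac14+\frac\vartheta2\Big)\frac{\log C(t,\pi)}{\log\log[C(t,\pi)^{3/m}]}
+O\!\left(\frac{\log C(t,\pi)\,\log\log\log[C(t,\pi)^{3/m}]}{(\log\log[C(t,\pi)^{3/m}])^2}\right).
\end{equation}
Moreover,
\begin{equation}\label{ordL}
\underset{s=\frac12}{\mathrm{ord}}\ \Lambda(s,\pi)
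\le\Big(\frac12+\vartheta\Big)\frac{\log C(\pi)}{\log\log[C(\pi)^{3/m}]}
+O\!\left(\frac{\log C(\pi)\,\log\log\log[C(\pi)^{3/m}]}{(\log\log[C(\pi)^{3/m}])^2}\right).
\end{equation}
Both implied constants are absolute.
\end{theorem}

\begin{proof}
The function $\xi(s)=s^\nu(s-1)^\nu\Lambda(s,\pi)$ is entire of order $1$, and all of its zeros
$\rho$ lie on the critical line. Hadamard's theorem gives
\[
\re\frac{\xi'}{\xi}(s)=B+\sum_\rho\frac{\re s-\frac12}{|s-\rho|^2}
\]
for a real constant $B$. Since $|\xi(s)|=|\xi(1-\bar s)|$, the left-hand side vanishes on the
critical line away from the zeros. Hence $B=0$, and $\re(\xi'/\xi)(s)\ge0$ whenever
$\re s\ge\frac12$ and $\xi(s)\ne0$.

To the right of the critical line, $L(s,\pi)$ may have a pole and some trivial zeros. We remove
them by setting
\[
Z(s)=\frac{\xi(s)}{s^\nu q^{s/2}\prod_j\Gamma_\R(s+\mu_j+2)}
=\frac{(2\pi)^m(s-1)^\nu}{\prod_j(s+\mu_j)}\,L(s,\pi).
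\]
In $\re s>0$ this function is analytic and has the same zeros as $\xi(s)$. Also,
\begin{equation}\label{ZL}
\frac{Z'}{Z}(s)=\frac{L'}{L}(s,\pi)+\frac{\nu}{s-1}-\sum_{j=1}^m\frac1{s+\mu_j},
\qquad
\Big|\frac{L'}{L}(s,\pi)\Big|\le m\sum_{n\ge2}\frac{\Lambda(n)}{n^{\re s-\vartheta}},
\end{equation}
where the inequality comes from the Euler product and holds for $\re s>1+\vartheta$. For every
complex $a$ we have $\int_\R|\im(\sigma+a)^{-1}|\,\d\sigma\le\pi$. Consequently, if $t$ is not
an ordinate then, uniformly for $R\ge2$,
\begin{equation}\label{SZ}
S(t,\pi)=-\frac1\pi\int_{1/2}^{1/2+R}\im\frac{Z'}{Z}(\sigma+it)\,\d\sigma+O(m).
\end{equation}

\subsubsection*{Proof of \eqref{SL}}
By continuity of the bound we may suppose that $t$ is not an ordinate. Put
\[
F=-\frac1m\frac{Z'}{Z},\qquad b=\frac12+\vartheta,\qquad
X=\frac3m\log C(t,\pi),\qquad R=\max\{R_1,\log(X/3)\},
\]
where $R_1$ is a large absolute constant. Then $F$ is analytic on $D(t,R)$. On this disk we
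have $\re(s+\mu_j+2)>1$ and
\[
|s+\mu_j+2|\le|\mu_j|+|t|+2R+3\le(|\mu_j|+3)(|t|+1)(R+1).
\]
The first expression for $Z(s)$, the inequality $\re(\xi'/\xi)\ge0$ and Stirling's formula now give
\[
m\,\re F(s)\le\frac12\log q+\frac12\sum_{j=1}^m\log|s+\mu_j+2|+O(m)
\le\frac12\log C(t,\pi)+O(m\log R).
\]
Thus $\re F\le\frac12e^R+O(\log R)$ on the disk. For $\re s\ge1+\vartheta+1/R$, both $|s-1|$
and $|s+\mu_j|$ are at least $1/R$, so $F(s)\ll R$ by \eqref{ZL} and \eqref{trivial}. If $R_1$
is large enough, Lemma \ref{lem3} applies, and \eqref{SZ} yields
\[
|S(t,\pi)|\le\Big(\frac14+\frac\vartheta2\Big)\frac{me^R}{R}
+O\!\left(\frac{me^R\log R}{R^2}\right).
\]
If $R=\log(X/3)$, this is \eqref{SL}, because $me^R=\log C(t,\pi)$ and $R=\log X+O(1)$. If
$R=R_1$, it says that $S(t,\pi)\ll m$. That also suffices: we always have $X\ge3\log3>e$, so
the expression in the error term of \eqref{SL} is
\begin{equation}\label{absorb}
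\frac m3\,\frac{X\log\log X}{(\log X)^2}\gg m .
\end{equation}

\subsubsection*{Proof of \eqref{ordL}}
Let $\ell$ be the order of vanishing in question. Then $(Z'/Z)(s)-\ell/(s-\frac12)$ is analytic
near the segment $[\frac12,\frac52]$. By \eqref{SZ} with $R=2$, as $t\to0^+$ we have
\[
S(t,\pi)-S(-t,\pi)=\frac{2\ell}{\pi}\int_0^2\frac{t}{u^2+t^2}\,\d u+o(1)+O(m)
=\ell+o(1)+O(m).
\]
Bound the left-hand side by \eqref{SL}, let $t\to0^+$, and absorb the term $O(m)$ by
\eqref{absorb}.
\end{proof}

\noindent{\sc Remark.}
Let $\pi$ be a fixed irreducible unitary cuspidal representation of $\mathrm{GL}(m)$ over
$\mathbb{Q}$, and write $-(L'/L)(s,\pi)=\sum\Lambda_\pi(n)n^{-s}$. Rudnick and Sarnak
\cite[Section 2.4]{RS} showed that $\sum_{n\le x}|\Lambda_\pi(n)|^2/n\ll_\pi\log^2x$. By partial
summation and Cauchy's inequality, $(L'/L)(s,\pi)\ll_\pi R^{3/2}$ for $\re s\ge1+1/R$. For large
$t$ we may therefore take $b=\frac12$ in the proof above. Under the generalized Riemann
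hypothesis this recovers \cite[Theorem 6]{CCM2}:
\[
|S(t,\pi)|\le\frac m4\,\frac{\log t}{\log\log t}
+O_\pi\!\left(\frac{\log t\,\log\log\log t}{(\log\log t)^2}\right).
\]

\section{The modulus of zeta and the error term}\label{modulus}

Nothing above depends on this section. The factor $\log\log\log t$ in Theorem \ref{thm1} is the
cost of using only the trivial bound \eqref{trivial}. To remove it, we quote a classical
consequence of the Riemann hypothesis \cite[Corollary 13.14]{MV}: for large $t$,
\begin{equation}\label{classical}
\frac{\zeta'}{\zeta}(\sigma+it)\ll\big((\log t)^{2-2\sigma}+1\big)
\min\Big\{\frac1{|\sigma-1|},\,\log\log t\Big\}
\qquad(\tfrac34\le\sigma\le\tfrac32).
\end{equation}

\begin{theorem}\label{thm6}
Assume the Riemann hypothesis. If $t$ is large and is not the ordinate of a zero, then
\[
\log\zeta(\hh+it)=c\,\log(1-\omega)+O\!\left(\frac{\log t}{(\log\log t)^3}\right)
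\]
for some complex $\omega$ with $|\omega|<1$ and some real
$c=\dfrac{\log t}{2\log\log t}+O\Big(\dfrac{\log t}{(\log\log t)^2}\Big)$. The logarithm on the
right is the principal one.
\end{theorem}

\begin{proof}
Let $F=-\zeta'/\zeta$ and $R=\log\log t$. Define $f$, $A$ and $g$ as in the proof of Lemma
\ref{lem3}, but now with
\[
r=1-\frac1{4R},\qquad N=\lfloor2R(R-K)\rfloor,
\]
where $K>0$ is a constant to be chosen. As before, $\re\{zg'(z)\}<N/2$ for $|z|\le1$.

For $s\in D$ with $\sigma=\re s\ge\frac34$ we have
$F(s)\ll(\log t)^{2-2\sigma}+(\log t)^{1/3}$. To see this, apply \eqref{classical} separately
for $\sigma\le\frac78$ and for $\frac78\le\sigma\le\frac32$, and use the Dirichlet series for
$\sigma\ge\frac32$. Hence
\[
\frac{f(u)-f(0)}{u}\ll e^{R-2R^2(1-|u|)}+e^{R/3}
\]
for $\frac12\le|u|\le r$, and by the maximum principle also for $|u|\le\frac12$. Integrating
along a radius in \eqref{defg}, we obtain
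\[
g(z)\ll\frac NA\,\frac{e^{R/2}}{R^2}\ll e^{-R/2}\qquad(|z|\le r).
\]
On the other hand $r^N\gg e^{(K-R)/2}$. These implied constants do not depend on $K$, so we can
fix $K$ large enough for Lemma \ref{lem2} to apply.

The function $w=1-e^g$ then satisfies $|w|<1$ on $|z|\le1$ and $|w|\le r^N$ on $|z|=r$, and
$g=\log(1-w)$. The maximum principle for $w(z)/z^N$ gives $|w(x)|\le x^N$ for $r\le x\le1$.
Therefore
\[
\int_0^1|g(x)|\,\d x\le\frac{r^N}{2}+\sum_{k\ge1}\frac1k\int_0^1x^{kN}\,\d x\ll\frac1{R^2}.
\]
The left-hand side of \eqref{parts} equals $\log\zeta(\frac12+it)+O(1)$, so the theorem follows
with $c=2AR/N$ and $\omega=w(1)$.
\end{proof}

Taking imaginary and real parts in Theorem \ref{thm6}, we obtain
\[
|S(t)|\le\frac14\,\frac{\log t}{\log\log t}+O\!\left(\frac{\log t}{(\log\log t)^2}\right),
\qquad
\log|\zeta(\hh+it)|\le\frac{\log2}{2}\,\frac{\log t}{\log\log t}
+O\!\left(\frac{\log t}{(\log\log t)^2}\right).
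\]
The first bound is due to Carneiro, Chirre and Milinovich \cite{CChM}. The second is the theorem
of Chandee and Soundararajan \cite{CS}, with the error term of \cite{CC,CChM}; explicit
lower-order terms are given in \cite{CM}.

\end{document}
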